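\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{The Schwarzian derivative\\ and a rescaling property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Langley concerns transcendental meromorphic functions $f$ in the plane with finitely many
critical values, bounded multiplicities and finitely many transcendental singularities of the inverse.
It states that the Schwarzian $S_f$, unless rational, has infinitely many poles, that these are not Borel
exceptional, and that the inverse of $S_f$ has no direct singularity over $\infty$.
A short proof is given, in which a compactness argument takes the place of asymptotic integration.
The method also yields the estimate $m(r, S_f) = O( n(2r, S_f) + \log r)$.\\
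MSC 2020: 30D35.
\end{abstract}

\section{Introduction}\label{intro}

For a transcendental meromorphic function $f$ in the plane, the continuation of a branch of $f^{-1}$ may be
obstructed either by a multiple point of $f$ or by a transcendental singularity. A transcendental singularity over
$c \in \C^\infty = \C \cup \{ \infty \}$ is a nested family of domains $C(t)$, $t > 0$, with empty intersection, where
$C(t)$ is a component of the pre-image of the spherical disc of radius $t$ about $c$. It is direct if $f$ omits $c$
on some $C(t)$ (see \cite{BRS,Nev}). The multiple points of $f$ are precisely the poles of the Schwarzian derivative
$$
S_f = \frac{f'''}{f'} - \frac32 \left( \frac{f''}{f'} \right)^2 ,
$$
and the following result is classical.

\begin{thm}[\cite{elf,Nev2}]\label{thmA}
If the multiple points of $f$ and the transcendental singularities of $f^{-1}$ are both finite in number, then $S_f$ is rational.
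\end{thm}

The original proof rests on approximation by rational functions and is sketched in \cite{Erem}, while Cui \cite{Cui} has given
a combinatorial treatment of the associated type problem. Langley extended the theorem to functions which may have
infinitely many multiple points. The notation of Nevanlinna theory used below is that of \cite{Hay2}.

\begin{thm}[\cite{La}]\label{thm1}
Suppose that $f$ is transcendental and meromorphic in the plane, and that:\\
(i) the critical values of $f$ form a finite set, and no multiple point of $f$ has multiplicity greater than a fixed positive integer $M$;\\
(ii) the transcendental singularities of $f^{-1}$ are finite in number.\\
Then either $A = S_f/2$ is rational or all of the following are true.\\
(a) There are infinitely many multiple points of $f$.\\
(b) No transcendental singularity of the inverse of $A$ over $\infty$ is direct.\\
(c) The poles of $A$ are not Borel exceptional:
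$$
\limsup_{r \to \infty} \frac{ \log N(r, A)}{\log r} =  \limsup_{r \to \infty} \frac{ \log T(r, A)}{\log r} .
$$
\end{thm}

A companion result on direct singularities over $0$ appears in \cite{La18}, but no other proof of (b) and (c) seems to be known.
In \cite{La} the equation $w'' + Aw = 0$ is integrated asymptotically on Wiman-Valiron neighbourhoods of $A$. This determines $f$ only
up to a M\"obius transformation, which varies with the neighbourhood, and much of the work goes into estimating its coefficients.

The purpose of this paper is to prove Theorem \ref{thm1} without the asymptotic integration or the coefficient estimates.
The equation is used only on the scale $|A|^{-1/2}$, on which $A$ is almost constant, and there the unknown M\"obius
transformations are controlled by compactness (Lemma~\ref{cross}). Moreover, (a) and (c) require neither Wiman-Valiron theory nor
estimates for logarithmic derivatives: they follow from a sharper statement, which has no exceptional set.

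\begin{thm}\label{thm3}
If $f$ satisfies the hypotheses of Theorem \ref{thm1}, then
$$
m(r, A) = O( n(2r, A) + \log r ) \quad \hbox{as $r \to \infty$.}
$$
\end{thm}

Three ideas are retained from \cite{La}: the plan of setting the local growth of $A$ against hypothesis (ii), the use of
univalence to estimate $S_f$ in a logarithmic tract, and the final contradiction from four arcs lying alternately in two tracts.
No result of \cite{La} is assumed. Beyond textbook function theory, the proof quotes the classification of
components over an isolated singular value, the Kraus-Nehari inequality and, for (b) alone, a theorem of Bergweiler, Rippon and Stallard.
All three are also used in \cite{La}, and each is stated where it is needed.

\section{The rescaling property}\label{RP}

\begin{definition}\label{rprop}
A meromorphic function $A$ in the plane has the rescaling property if there are complex sequences $(z_n)$ and $(\rho_n)$, with
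$A(z_n) \neq 0, \infty$, such that
\begin{equation}\label{resc}
\rho_n^2 A(z_n) \to \infty \quad \hbox{and} \quad
\frac{A(z_n + \rho_n \zeta )}{A(z_n)} \to e^\zeta \quad \hbox{locally uniformly on $\C$.}
\end{equation}
\end{definition}

This is implied by the Wiman-Valiron property of \cite[Definition 2.1]{La}. Indeed, for a sequence of radii $r \to \infty$, that
property supplies points $z_r$ of modulus $r$, and numbers $N \to \infty$ and $\phi$ with $\log N = o(\phi)$ and
$\phi = o( \log^+ |A(z_r)| )$, such that
\begin{equation}\label{wv}
A(z) \sim \left( \frac{z}{z_r} \right)^N A(z_r)
\end{equation}
uniformly for $| \log (z/z_r) | \leq 8 \phi /N$. Since $(1 + \zeta/N)^N \to e^\zeta$ and $A(z_r)/N^2 \to \infty$, the points $z_r$
and the scales $z_r/N$ satisfy (\ref{resc}).

Suppose next that $A$ is transcendental and its inverse has a direct singularity over $\infty$. Then \cite[Theorems 2.1 and 2.2]{BRS}
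give a constant $R > 0$ and, for $r \to \infty$ outside a set of finite logarithmic measure, points $z_r$ of modulus $r$ and numbers $N \to \infty$,
such that on the disc $|z - z_r| < r N^{-3/4}$ the function $A$ is analytic with $|A| > R$, and (\ref{wv}) holds uniformly. The choice
$z = z_r (1 - N^{-4/5})$ shows that $|A(z_r)| \geq (R - o(1)) \exp ( N^{1/5} )$. So again $A(z_r)/N^2 \to \infty$, and $A$ has the rescaling property.

The next result therefore implies both Theorem \ref{thm1}(b) and \cite[Theorem 2.1]{La}, which excludes the Wiman-Valiron property.
The remaining assertions of \S\ref{intro} will be deduced from it in \S\ref{few}.

\begin{thm}\label{thm2}
If $f$ satisfies the hypotheses of Theorem \ref{thm1}, then $A = S_f/2$ does not have the rescaling property.
\end{thm}

\section{Logarithmic tracts and the Schwarzian derivative}\label{tracts}

Let $f$ satisfy the hypotheses of Theorem \ref{thm1}, so that it has finitely many singular (critical or asymptotic) values. Neither the
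hypotheses nor $S_f$ change when $f$ is followed by a M\"obius transformation. Assume, then, that the singular values lie in $\C$, at
mutual distances at least $2$.

Suppose that $c \in \C$ and that there is no singular value in $0 < |w - c| < \varepsilon$. By the classification in \cite[p.287]{Nev}, each component
$V$ of $\{ z : |f(z) - c| < \varepsilon \}$ is simply connected and of one of two kinds:\\
(I) $f - c$ is the $m$th power of a univalent function on $V$, where $m \leq M$ by (i);\\
(II) $\log (1/(f-c))$ is a conformal map of $V$ onto the half-plane ${\rm Re} \, w > \log (1/\varepsilon)$, so that $V$ determines a transcendental singularity over $c$.\\
The same applies to $c = \infty$, with $1/f$ in place of $f - c$, and here only (I) can occur.

A \textit{tract over $c$} will mean a component of kind (II) with $\varepsilon = 1$. The tracts are pairwise disjoint, their total number $p$ is
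finite by (ii), and every component of kind (II) with $\varepsilon < 1$ lies in one of them. On each tract fix a branch $F$ of $\log (1/(f-c))$, and set
$$
u = {\rm Re} \, F \quad \hbox{on the tracts}, \qquad u = 0 \quad \hbox{elsewhere.}
$$
Then $u$ is continuous on $\C$. For $t > 0$, the part of a tract on which $u > t$ is a conformal image of a half-plane, and so is connected.

The first lemma is a variant of the calculation in \cite[Lemma 4.1]{La}.

\begin{lem}\label{kraus}
On each tract,
$$
\left| \frac{2 S_f}{(F')^2} + 1 \right| \leq \frac{12}{u^2} .
$$
\end{lem}
\textit{Proof.} The inverse $\psi$ of $F$ is univalent on ${\rm Re} \, w > 0$, and $f(\psi (w)) = c + e^{-w}$. By the chain rule for the Schwarzian,
$$
S_f( \psi ) (\psi')^2 + S_\psi = S_{f \circ \psi} = - \frac12 .
$$
The Kraus-Nehari inequality \cite{Nehari} states that the Schwarzian of a univalent function on a disc of radius $R$ has modulus at most $6/R^2$ at the centre.
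Hence $|S_\psi (w)| \leq 6 / ({\rm Re} \, w)^2$, as required.
\hfill$\Box$
\vspace{.1in}

The second lemma finds two different tracts near a point where $u$ is small.

\begin{lem}\label{cross}
Let $h_n$ be analytic and univalent on $|t| < R_n$, where $R_n \to \infty$. Suppose that $u(h_n(0)) \leq 10$, and that
$S_{f \circ h_n} \to -1/2$ locally uniformly on $\C$. Then there is $x > 0$ such that, for infinitely many $n$,
the points $h_n(x)$ and $h_n(-x)$ lie in different tracts and $u(h_n( \pm x)) > 10$.
\end{lem}
\textit{Proof.} For each $c \in \C^\infty$ choose $\varepsilon \leq e^{-10}$ to which the classification applies, and let $\Delta (c)$ be the
corresponding open disc about $c$. The following observation will be used twice.

\begin{quote}
$(*)$ Let $X \subseteq \C$ be a closed Jordan domain with $f( \partial X) \subseteq \Delta (c)$, in which $f$ takes some value at more than $M$ points.
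Then $X$ lies in a tract over $c$, and $u > 10$ on $X$.
\end{quote}

\noindent
Indeed, the component of $f^{-1}(\Delta (c))$ containing $\partial X$ is simply connected, so it contains $X$ and cannot be of kind (I).

For large $n$, let $w_+$ and $w_-$ solve $w'' + \frac12 S_{f \circ h_n} w = 0$ with $w_\pm (0) = 1$ and $w_\pm '(0) = \pm 1/2$.
Their quotient $E_n = w_+/w_-$ has the same Schwarzian as $f \circ h_n$, and $w_\pm (t) \to e^{\pm t/2}$ by continuous dependence on the coefficient. Thus
$$
f \circ h_n = \Phi_n \circ E_n , \qquad E_n (t) \to e^t \quad \hbox{locally uniformly on $\C$,}
$$
with M\"obius transformations $\Phi_n$. If $D$ is a fixed closed disc of radius at least $R = 2 \pi (M+1)$ and $n$ is large, Hurwitz's theorem shows that
$E_n$ takes some value at more than $M$ points of $D$. The same is then true of $f$ on $X = h_n(D)$.

Normalise the coefficient matrices of the $\Phi_n$ to have norm $1$, and pass to a subsequence along which they converge. If the limit has rank one,
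then $\Phi_n$ tends to a constant $c \in \C^\infty$, locally uniformly away from a single point $b \in \C^\infty$.
Take $D$ with centre $0$ and with $e^t \neq b$ on $\partial D$. For large $n$, $(*)$ gives $u(h_n(0)) > 10$, contrary to assumption.

Hence $\Phi_n$ tends to a M\"obius transformation $\Phi$, and $f(h_n(t)) \to \Phi (e^t)$. Choose $x$ so large that $\Phi (e^t)$ maps the closed discs
of radius $R$ about $x$ and $-x$ into $\Delta ( \Phi (\infty))$ and $\Delta (\Phi (0))$ respectively. For large $n$, $(*)$ shows that
$u(h_n(\pm x)) > 10$, and that $h_n(x)$ and $h_n(-x)$ lie in tracts over the distinct values $\Phi (\infty)$ and $\Phi (0)$.
\hfill$\Box$

\section{Proof of Theorem \ref{thm2}}\label{main}

Keep the notation of \S\ref{tracts}, and suppose that (\ref{resc}) holds. Write $16 \rho_n^2 A(z_n) = \lambda_n^2 e^{-i \theta_n}$, where
$0 < \lambda_n \to \infty$ and $- \pi < \theta_n \leq \pi$, and put
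$$
L_n (\zeta ) = z_n + \rho_n (2 \zeta + i \theta_n), \quad f_n = f \circ L_n, \quad F_n = F \circ L_n, \quad u_n = u \circ L_n .
$$
The pre-images under $L_n$ of the $p$ tracts will be called the tracts of $f_n$. By (\ref{resc}),
\begin{equation}\label{Sn}
2 S_{f_n} (\zeta ) = \lambda_n^2 e^{2 \zeta} (1 + o(1))
\end{equation}
locally uniformly. On any fixed compact set, and for large $n$, Lemma \ref{kraus} therefore gives
\begin{equation}\label{Fn}
F_n'(\zeta) = \pm i \lambda_n e^\zeta (1 + \eta_n (\zeta)), \quad |\eta_n| \leq \frac{12}{u_n^2} + o(1) \leq \frac12 ,
\quad \hbox{wherever $u_n \geq 10$.}
\end{equation}

\begin{lem}\label{upper}
On each compact set, $u_n = O( \lambda_n )$.
\end{lem}
\textit{Proof.} Otherwise there is a closed disc $D$, with centre $0$ and radius greater than $2 \pi$, such that $\max_D u_n / \lambda_n \to \infty$ along a subsequence.
By (\ref{Fn}), the function $\max \{ u_n, 10 \}$ has Lipschitz constant $O(\lambda_n)$ on $D$, and so $\min_D u_n \to \infty$.
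Thus $D$ lies in a single tract of $f_n$, and on $D$ the function $F_n$ is univalent, the sign in (\ref{Fn}) is constant, and $\eta_n \to 0$.
Along a further subsequence,
$$
\frac{F_n (\zeta) - F_n(0)}{\lambda_n} \to \pm i ( e^\zeta - 1 )
$$
uniformly on $D$. The limit is neither constant nor univalent in the interior of $D$, which contradicts Hurwitz's theorem.
\hfill$\Box$
\vspace{.1in}

For $k = 0, 1, \ldots, p^2$ let
$$
\gamma_k (s) = 2 \pi i k + \log (1 + is) ,
$$
with the principal logarithm. This function is univalent on $|{\rm Im} \, s| < 1$, and $e^{\gamma_k} \gamma_k' = i$.
For real $s$ the $\gamma_k$ describe U-shaped curves which open to the right and lie one above another.

Use Lemma \ref{upper} to fix $C_1 > 0$ with $u_n( \gamma_k(0)) \leq C_1 \lambda_n$ for all $n$ and $k$. Set $\sigma = 2 C_1 + 1$ and
$$
G = \{ \zeta : \, 0 \leq {\rm Re} \, \zeta \leq \log |1 + i \sigma | , \ | {\rm Im} \, \zeta | \leq 2 \pi (p^2 + 1) \} .
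$$
Use it again to fix $C_2 > 0$ with $u_n \leq C_2 \lambda_n$ on $G$. Set $\tau = \sigma + 2 C_2$ and
$$
\Gamma_k^{\pm} = \{ \gamma_k ( \pm s ) : \, \sigma \leq s \leq \tau \} .
$$
Each of the arcs $\Gamma_0^-, \Gamma_0^+, \Gamma_1^-, \Gamma_1^+, \ldots$ meets the rectangle $G$ only at its initial point, and these
points ascend the right-hand side of $G$ in the order listed.

\begin{lem}\label{arcs}
There exists $n$ such that, for every $k$, the arcs $\Gamma_k^-$ and $\Gamma_k^+$ lie in different tracts of $f_n$, and
$u_n( \gamma_k ( \pm \tau )) > C_2 \lambda_n$.
\end{lem}
\textit{Proof.} By passing to successive subsequences, the indices $k$ may be treated one at a time. Write $\gamma = \gamma_k$, and
$U_n(s) = u_n (\gamma (s))$ for $- \tau \leq s \leq \tau$. Since $e^\gamma \gamma' = i$, it follows from (\ref{Fn}) that, for large $n$,
\begin{equation}\label{slope}
|U_n'(s)| \geq \frac{\lambda_n}2 \quad \hbox{wherever $U_n(s) \geq 10$.}
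\end{equation}
There must be $s_n \in [-2C_1, 2C_1]$ with $U_n(s_n) \leq 10$. If not, $U_n'$ has constant sign on this interval, and
at one of its end-points $U_n \leq U_n(0) - C_1 \lambda_n \leq 0$, a contradiction.

The function $h_n(t) = L_n ( \gamma ( s_n + t/\lambda_n ))$ is univalent on $|t| < \lambda_n$. With $s = s_n + t / \lambda_n$, the chain rule and (\ref{Sn}) give
$$
S_{f \circ h_n} (t) = \frac{ S_{f_n} (\gamma (s)) \gamma'(s)^2 + S_\gamma (s) }{\lambda_n^2} \to - \frac12
$$
locally uniformly. So Lemma \ref{cross} provides a subsequence and numbers $s_n^\pm = s_n \pm x/\lambda_n \in [- \sigma, \sigma]$ such that
$U_n (s_n^\pm ) > 10$ and the two points $\gamma ( s_n^\pm )$ lie in different tracts of $f_n$.

For $s_n^+ \leq s \leq \tau$, the maximum of $U_n$ on $[s_n, s]$ exceeds $10$. It is not attained at $s_n$ nor, by (\ref{slope}), at an interior point,
and so it is attained at $s$. Thus $U_n$ is increasing and greater than $10$ on $[s_n^+, \tau]$. It follows that $\Gamma_k^+$ lies in the same tract as $\gamma (s_n^+)$,
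and that $U_n (\tau) > \lambda_n (\tau - \sigma)/2 = C_2 \lambda_n$. The argument for $\Gamma_k^-$ is symmetric.
\hfill$\Box$
\vspace{.1in}

The proof now ends with the idea which closes \cite[\S 6]{La}. Take $n$ as in Lemma \ref{arcs}. There are $p^2 + 1$ indices and only $p^2$ ordered pairs
of tracts. Hence there are $j < k$ and distinct tracts $W^-, W^+$ of $f_n$ with
$$
\Gamma_j^- \cup \Gamma_k^- \subseteq W^-, \qquad \Gamma_j^+ \cup \Gamma_k^+ \subseteq W^+ .
$$
For each sign, the domain $\{ \zeta \in W^\pm : u_n (\zeta) > C_2 \lambda_n \}$ avoids $G$ and contains the terminal points of $\Gamma_j^\pm$ and $\Gamma_k^\pm$.
The initial points of these two arcs are therefore joined by a path in $W^\pm$ which avoids the interior of $G$.
The two paths so obtained are disjoint, and lie in the closed topological disc $\C^\infty \setminus {\rm int} \, G$. But their end-points alternate on
$\partial G$, which is impossible by the Jordan curve theorem. This proves Theorem \ref{thm2}.
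\hfill$\Box$
\vspace{.1in}

\noindent
\textit{Remark.} The bound on the multiplicities enters only through $(*)$. The question raised in \cite{La}, whether this bound can be dropped, is not settled here.

\section{The case of few poles}\label{few}

Let $A$ be a meromorphic function in the plane without the rescaling property; by Theorem~\ref{thm2} this includes $A = S_f/2$. Write
${\cal M}(a, r) = \max \{ |A(z)| : |z - a| \leq r \}$. The next lemma uses an extremal choice of the kind familiar from
Zalcman's lemma \cite{Zal}, with a high power in the weight, to produce a flat region in the sense of Macintyre \cite{Mac}.

\begin{lem}\label{double}
There exists $K \geq 2$ such that, whenever $A$ has no poles in $|z - a| \leq 3r$,
$$
{\cal M}(a, 2r) \leq K \max \{ {\cal M}(a, r), r^{-2} \} .
$$
\end{lem}
\textit{Proof.} Suppose that for each $n$ this fails with $K = 3^n$, $a = a_n$ and $r = r_n$. Put $A_n(z) = r_n^2 A(a_n + r_n z)$, let $w_n$ maximise
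$(3 - |z|)^n |A_n(z)|$ on $|z| \leq 3$, and set $d_n = 3 - |w_n|$. Then
\begin{equation}\label{big}
d_n^n |A_n(w_n)| \geq \max_{|z| \leq 2} |A_n(z)| > 3^n \max \left\{ \max_{|z| \leq 1} |A_n(z)| , \, 1 \right\} ,
\end{equation}
which forces $|w_n| > 1$ and $0 < d_n < 2$. Let $\kappa_n = d_n w_n / (n |w_n|)$. For bounded $\zeta$,
$$
3 - |w_n + \kappa_n \zeta | = d_n \left( 1 - \frac{ {\rm Re} \, \zeta + o(1) }{n} \right) ,
$$
and so the choice of $w_n$ gives
$$
\left| \frac{A_n (w_n + \kappa_n \zeta )}{A_n(w_n)} \right| \leq \left( 1 - \frac{ {\rm Re} \, \zeta + o(1) }{n} \right)^{-n} \to |e^\zeta | .
$$
These quotients form a normal family. Any limit $H$ is entire with $|H(\zeta) e^{-\zeta}| \leq 1 = H(0)$, and hence equals $e^\zeta$.
Moreover, (\ref{big}) shows that $|\kappa_n^2 A_n(w_n)| \geq n^{-2} 3^n 2^{2-n}$ for $n \geq 2$, and this tends to infinity. Thus (\ref{resc}) holds with
$z_n = a_n + r_n w_n$ and $\rho_n = r_n \kappa_n$, contrary to assumption.
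\hfill$\Box$
\vspace{.1in}

\noindent
\textit{Proof of Theorem \ref{thm3}.} The lemma will be iterated along rays. Let $\delta (z)$ be the smaller of $|z|/2$ and the distance from $z$
to the set of poles of $A$, so that $\delta$ has Lipschitz constant $1$. Where $\delta (z) > 0$, put
$$
\mu (z) = \max \{ {\cal M}(z, \delta (z)/4 ), \, 16 \, \delta (z)^{-2} \} \geq |A(z)| .
$$
If $|z' - z| \leq \delta (z)/8$ then $7/8 \leq \delta (z')/\delta (z) \leq 9/8$, and the disc of radius $\delta (z')/4$ about $z'$ lies in that of radius
$\delta (z)/2$ about $z$. Hence $\mu (z') \leq K \mu (z)$, by Lemma \ref{double}.

Fix $r_0 > 0$ such that $A$ has no poles on $|z| = r_0$; then $\mu$ is bounded on this circle. Given $r > r_0$, the segment from $r_0 e^{i \theta}$ to
$r e^{i \theta}$ is free of poles for all but finitely many $\theta \in [0, 2 \pi]$. Traverse it in steps, the step from $z$ having length $\delta (z)/8$,
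except that the last may be shorter. Each full step contributes at least $1/9$ to
$$
I (\theta ) = \int_{r_0}^r \frac{dt}{\delta (t e^{i \theta})} .
$$
There are thus at most $9 I(\theta) + 1$ steps and, uniformly in $r$ and $\theta$,
\begin{equation}\label{ray}
\log^+ |A(r e^{i \theta})| \leq 9 I(\theta ) \log K + O(1) .
\end{equation}
It remains to estimate
$$
\int_0^{2 \pi} I(\theta) \, d \theta = \iint_{r_0 < |z| < r} \frac{dx \, dy}{|z| \, \delta (z)} .
$$
The points with $\delta (z) = |z|/2$ contribute at most $4 \pi \log (r/r_0)$. At any other point, $\delta (z) = |z - b| < |z|/2$ for some pole $b$, and then
$|z - b| < |b| < 3|z|/2 < 2r$. The points associated with a given pole $b$ therefore contribute at most
$$
\frac{3}{2|b|} \iint_{|z - b| < |b|} \frac{dx \, dy}{|z - b|} = 3 \pi .
$$
The integral is thus at most $4 \pi \log (r/r_0) + 3 \pi n(2r, A)$, and the theorem follows on integrating (\ref{ray}).
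\hfill$\Box$
\vspace{.1in}

\noindent
\textit{Proof of Theorem \ref{thm1}.} Let $A$ be transcendental. Conclusion (b) was derived from Theorem \ref{thm2} in \S\ref{RP}.
If $f$ had only finitely many multiple points then $A$ would have finitely many poles, and Theorem \ref{thm3} would give $T(r, A) = O( \log r)$,
making $A$ rational. This proves (a), and shows that $\log r = O( N(r, A))$. Since also $n(2r, A) \log 2 \leq N(4r, A)$ for $r \geq 1$,
Theorem~\ref{thm3} yields
$$
N(r, A) \leq T(r, A) = O( N(4r, A)) ,
$$
and (c) follows.
\hfill$\Box$

{\footnotesize
\begin{thebibliography}{99}
\bibitem{BRS}
W. Bergweiler, P.J. Rippon and G.M. Stallard,
Dynamics of meromorphic functions with direct or logarithmic singularities,
\textit{Proc. London Math. Soc.} 97 (2008), 368-400.
\bibitem{Cui}
W. Cui, Entire functions arising from trees, arXiv:1803.00963.
\bibitem{elf}
G. Elfving, \"Uber eine Klasse von Riemannschen Fl\"achen und ihre Uniformisierung,
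\textit{Acta Soc. Sci. Fenn.} 2 (1934), 1-60.
\bibitem{Erem}
A. Eremenko, Geometric theory of meromorphic functions,
\textit{Contemp. Math.} 355 (2004), 221-230; see also arXiv:2110.07669.
\bibitem{Hay2}
W.K. Hayman, \textit{Meromorphic functions} (Clarendon Press, Oxford, 1964).
\bibitem{La}
J.K. Langley, The Schwarzian derivative and the Wiman-Valiron property,
\textit{J. Anal. Math.} 130 (2016); numbering as in arXiv:1307.3042.
\bibitem{La18}
J.K. Langley, Transcendental singularities for a meromorphic function with logarithmic derivative of finite lower order,
arXiv:1801.00925.
\bibitem{Mac}
A.J. Macintyre, Wiman's method and the `flat regions' of integral functions,
\textit{Quart. J. Math. Oxford} 9 (1938), 81-88.
\bibitem{Nehari}
Z. Nehari, The Schwarzian derivative and schlicht functions,
\textit{Bull. Amer. Math. Soc.} 55 (1949), 545-551.
\bibitem{Nev2}
R. Nevanlinna, \"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten,
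\textit{Acta Math.} 58 (1932), 295-373.
\bibitem{Nev}
R. Nevanlinna, \textit{Eindeutige analytische Funktionen}, 2nd edition (Springer, Berlin, 1953).
\bibitem{Zal}
L. Zalcman, A heuristic principle in complex function theory,
\textit{Amer. Math. Monthly} 82 (1975), 813-817.
\end{thebibliography}
}
\end{document}
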